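\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lie}{\mathfrak}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Undistorted Representations of Right-Angled Artin Groups in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang conjectured that the right-angled Artin group on a cycle of length at least six embeds discretely in every simple Lie group of higher rank. We prove this, with undistorted image and also for the cycle of length five, for all but finitely many simple Lie algebras, leaving aside odd cycles in $SO(p,2)$. In particular, the pentagon group embeds in the rank-two group $SU(5,2)$. We also show that the Artin group on any $k$-colorable, $d$-degenerate graph embeds in $SO(p,k)$ and in its standard arithmetic lattices, where $p$ depends only on $k$ and $d$. The proofs use a new criterion for discreteness. It replaces Wang's criterion, to which we give a counterexample.
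\end{abstract}

\section{Introduction}

Right-angled Artin groups are a convenient source of discrete subgroups of Lie groups, because so many other groups embed in them. For a finite graph $H$, the group $A(H)$ has a generator $s_v$ for each vertex $v$ and a relation $[s_v,s_w]=1$ for each edge $vw$. Write $C_n$ for the cycle of length $n$. Already $A(C_5)$ contains every closed orientable surface group \cite{CW} and every $A(C_n)$ with $n\ge5$ \cite{KK}. If $H$ has $N$ vertices, then $A(H)$ embeds in $GL(2N,\Z)$ by way of a right-angled Coxeter group \cite{HW,DJ}. It is much less clear how small the target can be. Button \cite{Bu} has studied this question for faithful representations which need not be discrete.

For discrete representations, the closest earlier work is that of Wang \cite{Wa}. He gave a criterion for triangle-free graphs in terms of singular geodesics in a symmetric space. From it he deduced embeddings of $A(C_5)$ in $SL(3,\R)$ and $SL(5,\Z)$, and of $A(C_6)$ in $SO(3,2)$. He also conjectured that for $n\ge6$ there are infinitely many conjugacy classes of discrete, faithful representations of $A(C_n)$ into every simple Lie group of real rank at least two. (The conjecture assumes three singular geodesics through each point of a maximal flat, which always holds for such groups.)

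Wang's criterion turns out to be false (Proposition \ref{counter}), and the step at which its proof fails also fails in each of his examples. We do not know whether his three embedding statements are true, and we make no use of them.

We first prove a different criterion, which is not restricted to triangle-free graphs, and then find configurations which satisfy it. The resulting representations are \emph{undistorted}: their orbit maps into the symmetric space are quasi-isometric embeddings. This is stronger than being discrete and faithful.

\begin{thm}\label{cycles}
Let $G$ be a connected simple Lie group of real rank at least two, and let $n\ge5$. There are uncountably many conjugacy classes of undistorted representations $A(C_n)\to G$ in each of the following cases:
\begin{itemize}
\item $\dim G>156$, and $G$ is not locally isomorphic to any $SO(p,2)$;
\item $n$ is even, and the Lie algebra of $G$ is not one of the twelve listed in Section \ref{other}.
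\end{itemize}
\end{thm}

This is deduced from three model cases.

\begin{thm}\label{models}
There are undistorted representations of $A(C_5)$ into $SU(5,2)$ and into $SO(4,3)$, and of $A(C_6)$ into $SO(4,2)$.
\end{thm}

The first is the most delicate. The groups $SU(p,2)$ and $Sp(p,2)$ contain no copy of $SL(3,\R)$, so even the results stated in \cite{Wa} give only even cycles there; indeed Wang regarded odd cycles in $SU(p,2)$ as beyond his method. Bader, Bensaid and Petyt \cite{BBP} have shown that $A(C_5)$ does not quasi-isometrically embed in any product of two hyperbolic spaces. Theorem \ref{models} shows that an irreducible space of rank two can behave differently.

Wang reported that he could find no suitable configuration for $C_5$ in $SO(3,2)$. The next result explains this, and shows that Theorem \ref{cycles} must have an exception when $n=5$.

\begin{thm}\label{nogo}
Under any faithful representation $A(C_5)\to SO(3,2)$, some generator has translation length zero. In particular, there is no undistorted representation.
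\end{thm}

The criterion applies well beyond cycles. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. For $k\ge2$ and $d\ge1$ put
\[ p(d,k)=(2d+1)\bigl((k-1)(d+1)+1\bigr). \]

\begin{thm}\label{graphs}
If $H$ is $k$-colorable and $d$-degenerate, then $A(H)$ has an undistorted representation into $SO(p(d,k),k)$.
\end{thm}

The dimension does not depend on the number of vertices. The rank $k$ is the least possible when $H$ contains a clique of size $k$, so the theorem gives the optimal rank for every perfect graph with an edge. The corresponding bound for quasi-isometric embeddings into products of trees is due to Rull \cite{Ru}.

The real examples can be placed inside lattices, including cocompact ones.

\begin{thm}\label{lattices}
Let $F\subset\R$ be a totally real number field. Let $f$ be a quadratic form over $F$ which has signature $(p,q)$ and is definite at all other real places. Suppose that one of the following holds:
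\begin{itemize}
\item $H=C_5$, $p\ge4$ and $q\ge3$;
\item $H=C_6$, $p\ge4$ and $q\ge2$;
\item $H$ is $k$-colorable and $d$-degenerate, $p\ge p(d,k)$ and $q\ge k$.
\end{itemize}
Then $A(H)$ has infinitely many conjugacy classes of undistorted representations into each finite-index subgroup of $SO(f,\mathcal O_F)$.
\end{thm}

For example, planar graphs are $4$-colorable and $5$-degenerate. Hence the single group $SL(213,\Z)$ contains the Artin group on every planar graph.

We do not settle Wang's conjecture completely. Odd cycles in $SO(p,2)$ remain open, as do finitely many Lie algebras, among them $\lie{sl}(3,\R)$. They are listed in Section \ref{other}.

Several ingredients have earlier sources. The real case of our criterion is a quantitative form of the positivity argument of Tits and Vinberg \cite{Vi}, applied to products of pairs of reflections as in \cite{HW,DJ}. Its sign condition is the one used by Danciger, Gu\'eritaud and Kassel \cite{DGK}. What is new in the criterion is that it allows a complex phase. The idea of preventing cancellation by confining complex numbers to a sector is familiar from the work of Heilmann and Lieb \cite{HL}. Our configurations use Lov\'asz's umbrella \cite{Lo} and orthogonal representations in general position, as in \cite{LSS}.

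\section{Preliminaries}

\subsection{Symmetric Spaces}

Let $G$ be a semisimple Lie group with symmetric space $X$, and let $|g|$ denote word length in $A(H)$. A representation $\sigma:A(H)\to G$ is undistorted if $d(o,\sigma(g)o)\ge c|g|-c'$ for some $o\in X$ and $c,c'>0$. Since $A(H)$ is torsion-free, such a representation is discrete and faithful. When $G$ is a matrix group, $d(o,ho)$ is comparable to $\log\|h\|$ up to additive and multiplicative constants.

The translation length of $h\in G$ is the norm of the logarithm of the hyperbolic part in its Jordan decomposition. It is continuous in $h$ and invariant under conjugation. On an abelian subgroup, these logarithms define a homomorphism to a Cartan subspace. Thus an undistorted $\Z^k$ forces the real rank to be at least $k$.

We write $\R^{p,q}$ and $\C^{p,q}$ for spaces whose form has $p$ positive and $q$ negative squares.

\subsection{Artin Groups}

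Call two vertices of $H$ \emph{opposed} if they are distinct and not adjacent, and let $O(v)$ be the set of vertices opposed to $v$. A word
\begin{equation}\label{word}
g=s_{v_m}^{k_m}\cdots s_{v_2}^{k_2}s_{v_1}^{k_1},\qquad k_p\ne0,
\end{equation}
is \emph{reduced} if between any two occurrences of a vertex $v$ there is an occurrence of a vertex in $O(v)$. An expression for $g$ with $m$ minimal is reduced. We will use the standard fact that cyclic subgroups of $A(H)$ are undistorted, and the following result.

\begin{thm}[Kim--Koberda {\cite[Theorem 1.12, Corollary 1.15]{KK}}]\label{kk}
The group $A(C_5)$ contains an undistorted copy of $A(C_n)$ for every $n\ge5$. The group $A(C_6)$ contains an undistorted copy of $A(C_n)$ for every even $n\ge6$.
\end{thm}

Any four of the five generators of $A(C_5)$ generate the Artin group on a path.

\begin{lemma}\label{path}
The Artin group on a path with four vertices does not embed in any power of $PSL(2,\C)$.
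\end{lemma}

\begin{proof}
Let the generators be $a,b,c,d$, in order along the path. Take $w\ne1$ in the second derived subgroup of the free group $\la a,c\ra$. Nontrivial elements of $PSL(2,\C)$ have metabelian centralizers. So every homomorphism to $PSL(2,\C)$ kills $b$ or $w$, and therefore kills $[b,dwd^{-1}]$.

The whole group is an HNN extension of $\la a,b,c\ra$ in which the stable letter $d$ centralizes $\la c\ra$. Neither $b$ nor $w$ lies in $\la c\ra$, so $[b,dwd^{-1}]\ne1$ by Britton's lemma.
\end{proof}

We now recall the criterion in Section 3 of the arXiv version of \cite{Wa}. Two geodesics through a base point of $X$ are \emph{adjacent} if they lie in a common maximal flat. One is given a geodesic $\gamma_v$ through the base point for each vertex $v$. For each edge $vw$, the geodesics $\gamma_v$ and $\gamma_w$ must lie in exactly one maximal flat, and the set $S_{vw}$ of singular geodesics through the base point in the plane they span must be finite. The remaining hypotheses forbid adjacencies between geodesics in these sets which do not lie in a common $S_{vw}$. The asserted conclusion is that $A(H)$ has discrete, faithful representations into $G$.

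\begin{prop}\label{counter}
These hypotheses are satisfied for $H=C_5$ and $G=PSL(2,\R)^5$, but $A(C_5)$ has no faithful representation into $G$.
\end{prop}

\begin{proof}
Index the vertices, and also the five hyperbolic planes in $X$, by $\Z/5$. Fix non-parallel unit tangent vectors $\xi,\eta$ at a point of the hyperbolic plane. Let the tangent vector $\gamma_i$ have component $\xi$ in factor $i$, component $0$ in factors $i\pm1$, and component $\eta$ in factors $i\pm2$. Then
\[ a\gamma_0+b\gamma_1=(a\xi,\ b\xi,\ a\eta,\ (a+b)\eta,\ b\eta). \]
So $\gamma_i$ and $\gamma_{i+1}$ lie in exactly one maximal flat. The singular directions in their span are $\gamma_i$, $\gamma_{i+1}$ and $\delta_i=\gamma_i-\gamma_{i+1}$.

Two directions are non-adjacent if, in some factor, one is a nonzero multiple of $\xi$ and the other of $\eta$. This happens in factor $0$ for the pairs $(\gamma_0,\gamma_2)$, $(\delta_0,\gamma_2)$, $(\delta_0,\gamma_3)$ and $(\delta_0,\delta_1)$. It happens in factor $1$ for $(\delta_0,\gamma_4)$ and $(\delta_0,\delta_2)$. Up to cyclic symmetry these are all the pairs to be checked. The last assertion follows from Lemma \ref{path}.
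\end{proof}

The ping-pong argument in \cite{Wa} needs the parallel sets of non-adjacent geodesics $\gamma_u$ and $\gamma_w$ to have disjoint boundaries at infinity. But if $u$ and $w$ have a common neighbor $v$, then both parallel sets contain $\gamma_v$.

\section{Discrete and Faithful Representations}

Let $V$ be a real or complex vector space with a nondegenerate symmetric or Hermitian form $\la\,,\ra$, linear in the first variable. Let $H$ have $N$ vertices. A \emph{configuration} for $H$ in $V$ consists of null vectors $x_v^+,x_v^-$ for each vertex $v$, with $\la x_v^+,x_v^-\ra=-1$. The planes $P_v$ which they span must satisfy two conditions.
\begin{itemize}
\item If $vw$ is an edge, then $P_v\perp P_w$.
\item If $v$ and $w$ are opposed, then there is a scalar $\zeta_{vw}$ with $|\zeta_{vw}|=1$ such that, for all signs $\eps,\delta$,
\[ -\la x_w^\delta,x_v^{-\eps}\ra=\zeta_{vw}\,a_{vw}^{\eps\delta}\quad\text{with } a_{vw}^{\eps\delta}>0. \]
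\end{itemize}
Note that $\zeta_{vw}\zeta_{wv}=1$. The configuration is \emph{positive} if every $\zeta_{vw}$ equals $1$. It is \emph{cyclic} if the complement of $H$ is a cycle $(w_j)_{j\in\Z/N}$ and
\[ \prod_{j\in\Z/N}\zeta_{w_jw_{j+1}}\ne-1. \]

For $t>0$, let $b_v(t)$ multiply $x_v^\pm$ by $t^{\pm1}$ and fix $P_v^\perp$ pointwise. This is a one-parameter subgroup of axial isometries in $SO(V)$ or $SU(V)$. Adjacent vertices give commuting subgroups. Hence any numbers $t_v>0$ define a representation $\sigma$ of $A(H)$ by $\sigma(s_v)=b_v(t_v)$.

\begin{thm}\label{criterion}
For a positive or cyclic configuration there are constants $T>1$ and $c>0$ with the following property. If $t_v\ge t\ge T$ for all $v$, then
\[ \|\sigma(g)\|\ge c\,t^{|g|/2N}\qquad\text{for all }g\in A(H). \]
In particular $\sigma$ is undistorted.
\end{thm}

We will follow a vector as the syllables of a reduced word are applied to it. Each syllable produces a large coefficient, which is roughly a positive combination of the latest coefficients at the opposed vertices. The danger is that these terms cancel. To prevent this we enclose each coefficient in a narrow cone in $\C$, chosen so that the error terms are absorbed exactly. The cones then cannot drift out of order, however long the word is.

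We first fix constants. In the positive case put $\theta=0$. In the cyclic case, reverse the cycle if necessary and multiply each pair $x_v^\pm$ by a common unit scalar, so that
\[ \zeta_{w_jw_{j+1}}=e^{i\theta/N}\quad\text{for all }j,\qquad 0\le\theta<\pi. \]
Choose $M\ge1$ so that all the $a_{vw}^{\eps\delta}$ lie in $[1/M,M]$, and put $\Lambda=16M^2$. Choose $0<\eta\le1/(2N)$ so small that $\alpha=2\arcsin\eta$ satisfies $\theta+\alpha<\pi$. Put
\[ \kappa=\cos\frac{\theta+\alpha}2,\qquad
T=\max\Bigl\{2+2\Lambda M^2,\ \frac{12M^2\Lambda}{\kappa\eta},\ \frac{16M^2}{\kappa^2}\Bigr\}. \]

Take a reduced word \eqref{word} for $g\ne1$. Let $\eps_p$ be the sign of $k_p$, and let $\tau_p=t_{v_p}^{|k_p|}\ge T$. A \emph{chain} is an increasing sequence of indices in which the vertices at consecutive terms are opposed. Its \emph{weight} is the sum of the corresponding $|k_p|$. Since the word is reduced, the occurrences of any one vertex lie in a chain. So a chain of maximal weight has weight at least $|g|/N$.

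Fix such a chain. By maximality and reducedness, every syllable before its first term has vertex adjacent to the vertex of that term, and so fixes the corresponding plane pointwise. The same holds for the syllables after its last term. We are going to estimate a matrix coefficient of $\sigma(g)$ between these two planes, so we may delete all those syllables. From now on the chain begins at $1$ and ends at $m$.

Apply the syllables in turn to $x=x_{v_1}^{\eps_1}$. After $p$ steps we write the vector as $\sum_{w,\delta}c_w^\delta(p)\,x_w^\delta$. The vectors $x_w^\delta$ need not be independent, so we specify the coefficients by a recursion. At time $1$ the only nonzero coefficient is $c_{v_1}^{\eps_1}(1)=\tau_1$. For $p\ge2$ write $v=v_p$, $\eps=\eps_p$, $\tau=\tau_p$, and set
\[ \mu^\pm=\sum_{w\in O(v)}\sum_\delta\zeta_{vw}\,a_{vw}^{\pm\delta}\,c_w^\delta(p-1). \]
The orthogonal projection of the current vector to $P_v$ has coordinates $c_v^\pm(p-1)+\mu^\pm$. The next syllable therefore acts by
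\begin{equation}\label{rec}
\begin{aligned}
c_v^{\eps}(p)&=\tau\,c_v^{\eps}(p-1)+(\tau-1)\mu^{\eps},\\
c_v^{-\eps}(p)&=\tau^{-1}c_v^{-\eps}(p-1)+(\tau^{-1}-1)\mu^{-\eps},
\end{aligned}
\end{equation}
and leaves the other coefficients unchanged.

For each $p\ge1$ let $D_p=c_{v_p}^{\eps_p}(p)$. Let $R_p$ be the list consisting of $c_{v_p}^{-\eps_p}(p)$ and the numbers $\zeta_{v_pw}c_w^\delta(p)$ for $w\in O(v_p)$ and $\delta=\pm$. Let $K_p\subset\C$ be the convex cone generated by the numbers
\[ D_p\pm\Lambda r,\qquad r\in R_p. \]
For real numbers $A$ and $B_r$, we have
\begin{equation}\label{absorb}
AD_p+\sum_{r\in R_p}B_r\,r\in K_p\qquad\text{whenever}\quad \sum_r|B_r|\le\Lambda A.
\end{equation}
Call $p$ \emph{good} if $\Lambda|r|\le\eta|D_p|$ for all $r\in R_p$. In that case $K_p$ lies in a sector of angle $\alpha$, and $K_p=\{0\}$ if $D_p=0$. The index $1$ is good, and $K_1=[0,\infty)$.

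Let $Q_p$ consist of the last occurrence before $p$ of each vertex in $O(v_p)$ that has already occurred.

\begin{lemma}\label{step}
Let $p\ge2$, and suppose that all smaller indices are good. Then
\[ K_p\subset\sum_{q\in Q_p}\zeta_{v_pv_q}K_q. \]
If moreover the cones $\zeta_{v_pv_q}K_q$, for $q\in Q_p$, lie in one sector of angle $\theta+\alpha$, then $p$ is good and
\[ |D_p|\ge\tau_p^{1/2}\sum_{q\in Q_p}|D_q|. \]
\end{lemma}

\begin{proof}
Write $v=v_p$ and $\tau=\tau_p$. We express $D_p$ and the entries of $R_p$ in the form
\[ Z=\sum_{q\in Q_p}\zeta_{vv_q}Z_q,\qquad Z_q=A_qD_q+\sum_{r\in R_q}B_{q,r}\,r, \]
with real coefficients, and we write $B_q=\sum_r|B_{q,r}|$.

If $w\in O(v)$ has not occurred before $p$, its coefficients are zero. Otherwise $w=v_q$ for some $q\in Q_p$, and the two coefficients $c_w^\pm(p-1)$ are $D_q$ and the first entry of $R_q$. If $v$ has not occurred before $p$, then $c_v^\pm(p-1)=0$. Otherwise, since the word is reduced, some $q\in Q_p$ comes after the previous occurrence of $v$. For this $q$,
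\[ c_v^\pm(p-1)=\zeta_{vv_q}\cdot\zeta_{v_qv}c_v^\pm(q), \]
and the second factor is an entry of $R_q$.

By \eqref{rec}, we therefore obtain expressions in which
\begin{align*}
A_q\ge(\tau-1)/M,\quad B_q&\le2\tau M &&\text{for }Z=D_p,\\
|A_q|\le M,\quad B_q&\le2M &&\text{for }Z\in R_p.
\end{align*}
Since $\tau\ge T$, both $Z=D_p$ and each $Z=D_p\pm\Lambda r$ have expressions in which
\[ A_q\ge\frac{\tau}{2M},\qquad B_q\le4\tau M\le\frac{\Lambda A_q}2. \]
By \eqref{absorb}, $Z_q\in K_q$. This proves the first assertion.

For $Z=D_p$, the goodness of $q$ gives $|Z_q|\ge A_q|D_q|/2\ge\tau|D_q|/(4M)$. Under the sector hypothesis, projecting to the bisector of the sector yields
\[ |D_p|\ge\frac{\kappa\tau}{4M}\sum_{q\in Q_p}|D_q|\ge\tau^{1/2}\sum_{q\in Q_p}|D_q|. \]
On the other hand, each $r\in R_p$ satisfies
\[ |r|\le3M\sum_{q\in Q_p}|D_q|\le\frac{12M^2}{\kappa\tau}|D_p|\le\frac\eta\Lambda|D_p|. \]
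So $p$ is good.
\end{proof}

\begin{lemma}\label{sector}
Every index is good, and the sector hypothesis of Lemma \ref{step} holds for every $p\ge2$.
\end{lemma}

\begin{proof}
In the positive case, Lemma \ref{step} shows by induction that every index is good and every $K_p$ lies in $[0,\infty)$.

Now suppose that the configuration is cyclic. At a given time, let $K(w)$ be the cone attached to the latest occurrence of $w$, or $\{0\}$ if there is none. For $j\in\Z$ put $L_j=e^{ij\theta/N}K(w_j)$. We show by induction on time that all indices so far are good, and that there are compact intervals $I_j\subset\R$, possibly empty, with the following properties:
\begin{itemize}
\item[(a)] $L_j=\{0\}\cup\{\rho e^{i\phi}:\rho>0,\ \phi\in I_j\}$ and $I_{j+N}=I_j+\theta$;
\item[(b)] if $h\le j$, $\phi\in I_h$ and $\phi'\in I_j$, then $\phi\le\phi'+\alpha$.
\end{itemize}
At time $1$, take $I_j=\{j\theta/N\}$ if $w_j=v_1$, and $I_j=\emptyset$ otherwise.

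Suppose that the next syllable has vertex $w_j$, and let $J$ be the convex hull of $I_{j-1}\cup I_{j+1}$. Take $\phi\in I_h$ and $\phi'\in I_{h'}$ with $h,h'\in\{j-1,j+1\}$. Since $h\le h'+N$, properties (a) and (b) give $\phi\le\phi'+\theta+\alpha$. Thus $J$ has length at most $\theta+\alpha<\pi$.

The cones in Lemma \ref{step}, after multiplication by $e^{ij\theta/N}$, are the cones $L_{j-1}$ and $L_{j+1}$, with any vertex that has not yet occurred omitted. So the sector hypothesis holds, the new index is good, and the new $L_j$ lies in $L_{j-1}+L_{j+1}$. Its arguments form an interval contained in $J$, of length at most $\alpha$. Take this to be the new $I_j$, and define its translates by (a).

It remains to check (b). It is unchanged if neither index is congruent to $j$ modulo $N$. If both are, it holds because $I_j$ has length at most $\alpha$ and $\theta\ge0$. Otherwise, by periodicity, we must compare $I_j$ with $I_h$ for some $h\not\equiv j$. If $h>j$, then $h\ge j\pm1$, and every point of the new $I_j$ is at most some point of $I_{j-1}\cup I_{j+1}$. So the required inequality follows from (b) at the previous time. The case $h<j$ is symmetric.
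\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $p<p'$ be consecutive occurrences of one vertex. There is $q\in Q_{p'}$ with $q>p$, and then $p\in Q_q$. The two lemmas give $|D_{p'}|\ge|D_q|\ge|D_p|$. So $|D_p|$ does not decrease along the occurrences of a vertex. It follows that
\[ |D_p|\ge\tau_p^{1/2}|D_q|\qquad\text{whenever }q<p\text{ and }v_q\in O(v_p). \]
Applying this along our chain, starting from $D_1=\tau_1$, we get $|D_m|\ge t^{|g|/2N}$.

Finally, $-\la\sigma(g)x,x_{v_m}^{-\eps_m}\ra$ is the sum of $D_m$ and at most $2N$ entries of $R_m$, each multiplied by a number in $[0,M]$. Since $m$ is good and $2NM\eta/\Lambda\le1/2$, its modulus is at least $|D_m|/2$. The two vectors in this matrix coefficient come from a fixed finite set, and the theorem follows.
\end{proof}

The estimate also separates conjugacy classes. Take every $t_v$ equal to $t$, and apply the estimate to the powers of an element $g\ne1$. We find that the translation length of $\sigma(g)$ tends to infinity with $t$. It also varies continuously with $t$. Hence the restrictions of these representations to any nontrivial subgroup of $A(H)$ fall into uncountably many conjugacy classes.

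\section{Finding Configurations}

All our configurations have the same shape. Let $V=U\oplus W$ be an orthogonal sum with $W$ positive definite. Choose $u_v\in U$ and $n_v\in W$ with $\la u_v,u_v\ra=-1$ and $\la n_v,n_v\ra=1$, and put
\[ x_v^\pm=(u_v\pm n_v)/\sqrt2. \]
These are null vectors with $\la x_v^+,x_v^-\ra=-1$. For an edge $vw$ we require $u_v\perp u_w$ and $n_v\perp n_w$. For an opposed pair, the second condition on a configuration holds with $\zeta_{vw}=1$ if both products are real and
\begin{equation}\label{ineq}
-\la u_w,u_v\ra>|\la n_w,n_v\ra|.
\end{equation}
It also holds, with $\zeta_{vw}$ the phase of $-\la u_w,u_v\ra$, if that number is nonzero and $n_v\perp n_w$.

Recall that a Hermitian matrix with $p$ positive and $q$ negative eigenvalues is the Gram matrix of a spanning family in $\C^{p,q}$, or in $\R^{p,q}$ if the matrix is real.

\subsection{The Model Groups}

We prove Theorem \ref{models}. The complement of $C_5$ is again a $5$-cycle. Label the vertices by $\Z/5$ so that $j$ is opposed to $j\pm1$ and adjacent to $j\pm2$.

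\medskip
\noindent\emph{The pentagon in $SU(5,2)$.}
Let $\beta=\arccos(-1/4)\approx104.5^\circ$ and $\theta=5\beta-2\pi\approx162.4^\circ$. Consider the matrix
\[ B=\begin{pmatrix}
1&2&0&0&2e^{-i\theta}\\
2&1&2&0&0\\
0&2&1&2&0\\
0&0&2&1&2\\
2e^{i\theta}&0&0&2&1
\end{pmatrix}. \]
A diagonal unitary matrix conjugates $B$ to a circulant matrix, whose eigenvalues are $1+4\cos(\beta+2\pi l/5)$. The eigenvalue is zero for $l=0$, negative for $l=1,2$, and positive for $l=3,4$. So there are vectors $u_0,\dots,u_4$ in $U=\C^{2,2}$ with Gram matrix $-B$.

Let $e_1,e_2,e_3$ be an orthonormal basis of $W=\C^3$, and put
\[ n_0=n_1=e_1,\qquad n_2=n_3=e_2,\qquad n_4=e_3. \]
Adjacent vertices then have orthogonal planes. The opposed pairs $(0,1)$, $(1,2)$, $(2,3)$ and $(3,4)$ satisfy \eqref{ineq}. The pair $(4,0)$ has $n_4\perp n_0$ and phase $e^{\pm i\theta}\ne-1$. We have a cyclic configuration in $\C^{5,2}$, and Theorem \ref{criterion} applies.

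\medskip
\noindent\emph{The pentagon in $SO(4,3)$.}
Let $A$ be the adjacency matrix of the cycle $j\sim j\pm1$, and let $\varphi=(1+\sqrt5)/2$. The largest eigenvalue of $A$ is $2$, and is simple. The smallest is $-\varphi$, and is double. Thus $I+A/\varphi$ and $I-A/2$ are positive semidefinite, of ranks $3$ and $4$ respectively.

Take $u_j\in\R^{0,3}$ with Gram matrix $-(I+A/\varphi)$; these vectors form Lov\'asz's umbrella. Take $n_j\in\R^4$ with Gram matrix $I-A/2$. Since $1/\varphi>1/2$, inequality \eqref{ineq} holds. This is a positive configuration in $\R^{4,3}$.

\medskip
\noindent\emph{The hexagon in $SO(4,2)$.}
Label $C_6$ by $\Z/6$, with $j$ adjacent to $j\pm1$. The circulant matrix $B'$ with first row $(1,0,2,1,2,0)$ has eigenvalues $6,4,0,0,-2,-2$. So there are $u_j\in\R^{2,2}$ with Gram matrix $-B'$.

Let $n_j$ be one or the other standard basis vector of $\R^2$, according to the parity of $j$. Inequality \eqref{ineq} reads $2>1$ for vertices at distance two, and $1>0$ for vertices at distance three. This is a positive configuration in $\R^{4,2}$, and the proof of Theorem \ref{models} is complete. \qed

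\subsection{Other Groups}\label{other}

\begin{proof}[Proof of Theorem \ref{cycles}]
Suppose that the Lie algebra $\lie g$ of $G$ contains the Lie algebra $\lie h$ of one of the model groups. We have $b_v(t)=\exp((\log t)Y_v)$ for elements $Y_v\in\lie h$ which commute along edges. Exponentiating in $G$ instead gives a representation into $G$.

The subgroup with Lie algebra $\lie h$ preserves a totally geodesic copy of its own symmetric space in $X$, with the metric rescaled \cite{Mo}. So these representations are undistorted for large $t$, and their translation lengths are merely rescaled. By Theorem \ref{kk} and the last paragraph of Section 3, the conclusion holds
\begin{itemize}
\item for all $n\ge5$, if $\lie g$ contains $\lie{so}(4,3)$ or $\lie{su}(5,2)$;
\item for all even $n\ge6$, if $\lie g$ contains $\lie{so}(4,2)\cong\lie{su}(2,2)$.
\end{itemize}

We now go through the classification. Recall that $\lie{su}(p,q)$ is contained in $\lie{sp}(p,q)$, and also in $\lie{sl}(m,\C)$, $\lie{sp}(2m,\R)$ and $\lie{so}^*(2m)$ when $m\ge p+q$. The first condition therefore holds for:
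\begin{itemize}
\item $\lie{so}(p,q)$ with $p\ge4$ and $q\ge3$;
\item $\lie{su}(p,q)$ and $\lie{sp}(p,q)$ with $p,q\ge2$ and $p+q\ge7$;
\item $\lie{sl}(m,\R)$, $\lie{sl}(m,\C)$, $\lie{sl}(m,\HH)$, $\lie{so}(m,\C)$, $\lie{sp}(2m,\R)$, $\lie{sp}(2m,\C)$ and $\lie{so}^*(2m)$ with $m\ge7$.
\end{itemize}
An exceptional algebra of real rank at least four contains a split subalgebra of type $F_4$, $E_6$, $E_7$ or $E_8$ \cite[Th\'eor\`eme 7.2]{BT}, and hence contains $\lie{so}(4,4)$. Also $\lie e_{7(-25)}\supset\lie{su}(6,2)$ \cite{Be}. Up to isomorphism, the algebras of real rank at least two which remain are the $\lie{so}(p,2)$ and the following:
\begin{gather*}
\lie{sl}(m,\R),\ \lie{sl}(m,\C),\ \lie{sl}(m,\HH),\ \lie{sp}(2m,\R),\ \lie{sp}(2m,\C),\ \lie{so}^*(2m)\quad(m\le6),\\
\lie{su}(p,q),\ \lie{sp}(p,q)\quad(p+q\le6),\qquad
\lie g_{2(2)},\ \lie g_2(\C),\ \lie e_{6(-14)},\ \lie e_{6(-26)}.
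\end{gather*}
The largest of these is $\lie{sp}(12,\C)$, of real dimension $156$. This proves the first case.

For the second case, use the same inclusions with $p=q=2$. Use also $\lie{so}(4,2)\subset\lie{sl}(6,\R)$, $\lie{so}(4,2)\subset\lie{so}(p,2)$ for $p\ge4$, and $\lie{so}(8,2)\subset\lie e_{6(-14)}$ \cite{Be}. Only the following twelve algebras are left:
\begin{gather*}
\lie{sl}(3,\R),\ \lie{sl}(4,\R),\ \lie{sl}(5,\R),\ \lie{sl}(3,\C),\ \lie{sl}(3,\HH),\ \lie e_{6(-26)},\\
\lie{sp}(4,\R),\ \lie{sp}(6,\R),\ \lie{sp}(4,\C),\ \lie{sp}(6,\C),\ \lie g_{2(2)},\ \lie g_2(\C).\qedhere
\end{gather*}
\end{proof}

Next we show that $SO(3,2)$ is a true exception for the pentagon. Here we label $C_5$ by $\Z/5$ with $j$ adjacent to $j\pm1$.

\begin{proof}[Proof of Theorem \ref{nogo}]
Suppose that a faithful representation sends the generators to elements $a_j$ with nontrivial hyperbolic parts $\exp Y_j$. The centralizer of $Y_j$ contains the nonabelian free group $\la a_{j-1},a_{j+1}\ra$, so $Y_j$ is singular. There are two types.
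\begin{itemize}
\item Type I. The eigenvalues are $\pm\lambda,0,0,0$. The image of $Y_j$ is a plane $P_j$ of signature $(1,1)$, and the centralizer is $\R^\times\times SO(2,1)$.
\item Type II. The eigenvalues are $\pm\lambda,\pm\lambda,0$. The kernel of $Y_j$ is spanned by a non-null vector $k_j$. The centralizer is $GL(2,\R)$, and it fixes $k_j$.
\end{itemize}
In both cases the centralizer maps to $PGL(2,\R)$ with kernel $\R^\times$. The free group injects, and its image has trivial centralizer, so $a_j$ lies in the kernel. Replacing the generators by their squares, we may assume that $a_j=\exp Y_j$. No two of the $Y_j$ are proportional, since they commute with different sets of generators.

We use two facts. First, $a_{j-1}$ and $a_{j+1}$ have no common null eigenvector in $P_j^\perp$ (for $j$ of type I), or in an eigenspace of $Y_j$ (for $j$ of type II). Otherwise they would generate a solvable group. Second, no four generators fix a common non-null vector. This follows from Lemma \ref{path}, since $SO(4,\C)$ maps to $PSL(2,\C)^2$ with finite kernel.

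Adjacent $Y_j$ lie in a common Cartan subspace, which gives the following. Adjacent vertices of type I have orthogonal planes. If $j$ has type I and a neighbor $h$ has type II, then $P_j\perp k_h$, and $Y_h$ preserves $P_j$ with the two null lines as its eigenlines. Adjacent vertices $j,j+1$ of type II have the same kernel. That kernel would be fixed by $a_{j-1},\dots,a_{j+2}$, so this last case does not occur. Hence at most two vertices have type II.

Whenever $j-1,j,j+1$ all have type I, the planes $P_{j-1}$ and $P_{j+1}$ lie in the $3$-space $P_j^\perp$. They therefore meet in a line $\R y_j$, and $y_j$ is not null by the first fact.

Suppose that no vertex has type II. Then $y_{j-1}$ and $y_{j+1}$ lie in $P_j$, and they are orthogonal because $P_{j-2}\perp P_{j+2}$. So their norms have opposite signs. This cannot hold for all $j$ in $\Z/5$.

Suppose that only the vertex $0$ has type II. We have $y_2\in P_1\cap P_3$, so $y_2\perp P_4$. Since $Y_0$ is skew and preserves $P_4$, also $Y_0y_2\perp P_4$. These two vectors span $P_1$, so $a_1$ commutes with $a_4$, a contradiction.

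Finally, suppose that the vertices $0$ and $3$ have type II. Let $n$ span $(P_1+P_2)^\perp$. A null vector $y\in P_4$ is an eigenvector of both $Y_0$ and $Y_3$. Projection to $P_1$ commutes with $Y_0$, and projection to $P_2$ commutes with $Y_3$, so both projections of $y$ have norm zero. Hence its component along $n$ vanishes, and $P_4\perp n$. The intersection $P_1\cap P_4$ is $Y_0$-invariant, so it is zero by the first fact. Thus $k_0^\perp=P_1+P_4=n^\perp$. Now $a_4,a_0,a_1,a_2$ all fix $n$, contrary to the second fact.
\end{proof}

\subsection{Other Graphs}

\begin{proof}[Proof of Theorem \ref{graphs}]
Order the vertices so that each has at most $d$ earlier neighbors. We first choose unit vectors $n_v\in W=\R^{2d+1}$ with two properties: any set of at most $d+1$ of them is linearly independent, and $n_v\perp n_w$ exactly when $vw$ is an edge.

Suppose that the vectors preceding $n_v$ have been chosen. Let $E$ be the orthogonal complement of those belonging to neighbors of $v$. Then $\dim E\ge d+1$, so $E$ is not contained in the span of any $d$ earlier vectors. If $w$ is an earlier vertex opposed to $v$, then $n_w\notin E^\perp$ by independence, so $E\not\subset n_w^\perp$. A generic unit vector of $E$ therefore serves as $n_v$.

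Let $\chi$ be a coloring of $H$ by $1,\dots,k$. Let $e_1,\dots,e_k$ be an orthogonal basis of $\R^{0,k}$ with $\la e_i,e_i\ra=-1$. Let $f_1,\dots,f_k\in\R^{k-1}$ be the unit vectors of a regular simplex, so that $\la f_i,f_j\ra=-1/(k-1)$ for $i\ne j$. For a large real number $R$, put
\begin{gather*}
U=\R^{0,k}\oplus\bigl(\R^{k-1}\otimes\mathrm{Sym}^2W\bigr),\\
u_v=\sqrt{1+R^2}\;e_{\chi(v)}+R\,f_{\chi(v)}\otimes n_v\otimes n_v.
\end{gather*}
Writing $c=\la n_v,n_w\ra$, we have
\[ -\la u_v,u_w\ra=\begin{cases}
1+R^2(1-c^2)&\text{if }\chi(v)=\chi(w),\\
R^2c^2/(k-1)&\text{if }\chi(v)\ne\chi(w).
\end{cases} \]
This equals $1$ when $v=w$, and $0$ when $vw$ is an edge. For opposed vertices we have $0<|c|<1$, so \eqref{ineq} holds once $R$ is large. This gives a positive configuration in $U\oplus W$, which has signature $(p(d,k),k)$.
\end{proof}

\section{Lattices}

Positivity is an open condition on the planes $P_v$, provided that the required orthogonality relations are kept. We prove Theorem \ref{lattices} by moving the planes slightly so that they become rational.

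\begin{proof}[Proof of Theorem \ref{lattices}]
Place the appropriate positive configuration from Section 4 in the real quadratic space of $f$, enlarging $U$ so that $U=W^\perp$. Order the vertices, using the degeneracy order in the third case. For each $v$, the vectors $u_w$ of the earlier neighbors of $v$ are linearly independent. The same holds for the vectors $n_w$, except in the hexagon.

Choose an $F$-rational subspace $W'$ close to $W$, and put $U'=W'^\perp$. Going through the vertices in order, choose $F$-rational vectors $u_v'\in U'$ and $n_v'\in W'$ close to $u_v$ and $n_v$, and orthogonal to the vectors already chosen for the neighbors of $v$. This is possible because the orthogonal complement of an independent family varies continuously, and $F$ is dense in $\R$. For the hexagon, simply begin by choosing two orthogonal rational vectors in $W'$ to serve as all the $n_v'$. The rational planes $P_v'$ spanned by $u_v'$ and $n_v'$ then form a positive configuration.

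We also need $f$ to be anisotropic on each $P_v'$ over $F$. If $F\ne\Q$, this is automatic, because $f$ is definite at another place. If $F=\Q$, we need $-f(u_v')f(n_v')$ not to be a square. At each step, one of the two vectors may be chosen freely in an open subset of a rational subspace on which $f$ is nondegenerate and which has dimension at least two. This vector is $u_v'$ for the hexagon, and $n_v'$ in the other cases. Over $\Q_\ell$, for a suitable odd prime $\ell$, the form on that subspace represents every unit. By weak approximation we can therefore choose the vector so that $-f(u_v')f(n_v')$ is not a square in $\Q_\ell$.

Now $SO(P_v')$ is a one-dimensional anisotropic $F$-torus. It is split at the given real place and compact at the others. By Dirichlet's unit theorem it contains infinitely many elements of $SO(f,\mathcal O_F)$. So this lattice contains $b_v(t_v)$ for some $t_v>1$. Arbitrarily high powers of these elements lie in any given finite-index subgroup. By Theorem \ref{criterion} they define undistorted representations of $A(H)$. The translation lengths of the generators are unbounded as the powers increase, so we obtain infinitely many conjugacy classes.
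\end{proof}

Taking $F=\Q$ gives undistorted copies of $A(C_5)$ in $SL(7,\Z)$, of $A(C_6)$ in $SL(6,\Z)$, and of $A(H)$ in $SL(p(d,k)+k,\Z)$. These can be found in every congruence subgroup. When $F\ne\Q$, the lattices in Theorem \ref{lattices} are cocompact.

\begin{thebibliography}{99}

\bibitem{BBP} S.~Bader, O.~Bensaid and H.~Petyt, \emph{Quasiisometric embeddings of right-angled Artin groups into products}, arXiv:2610.37824.

\bibitem{Be} M.~Berger, \emph{Les espaces sym\'etriques noncompacts}, Ann. Sci. \'Ecole Norm. Sup. 74 (1957), 85--177.

\bibitem{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.

\bibitem{Bu} J.~O.~Button, \emph{Minimal dimension faithful linear representations of common finitely presented groups}, arXiv:1610.03712.

\bibitem{CW} J.~Crisp and B.~Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. 4 (2004), 439--472.

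\bibitem{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Convex cocompactness in pseudo-Riemannian hyperbolic spaces}, Geom. Dedicata 192 (2018), 87--126.

\bibitem{DJ} M.~Davis and T.~Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000), 229--235.

\bibitem{HL} O.~Heilmann and E.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. 25 (1972), 190--232.

\bibitem{HW} T.~Hsu and D.~Wise, \emph{On linear and residual properties of graph products}, Michigan Math. J. 46 (1999), 251--259.

\bibitem{KK} S.~Kim and T.~Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. 17 (2013), 493--530.

\bibitem{Lo} L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{LSS} L.~Lov\'asz, M.~Saks and A.~Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. 114/115 (1989), 439--454.

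\bibitem{Mo} G.~D.~Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. 14 (1955), 31--54.

\bibitem{Ru} A.~Rull, \emph{Embedding of right-angled Artin and Coxeter groups into products of trees}, preprint.

\bibitem{Vi} E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\bibitem{Wa} S.~Wang, \emph{Representations of surface groups and right-angled Artin groups in higher rank}, Algebr. Geom. Topol. 7 (2007), 1099--1117; arXiv:math/0701493.

\end{thebibliography}
\end{document}
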